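\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\Id{\mathrm{Id}}
\def\NR{(\mathrm{N}_\alpha)}
\allowdisplaybreaks[4]

\title[Smooth linearization under optimal non-resonance]{Smooth linearization of nonautonomous dynamics under an optimal non-resonance condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which hyperbolic dichotomy spectra guarantee that a nonautonomous system can be smoothly linearized with bounds that are uniform in time. The linear part may have polynomial, exponential or more general behaviour, and the nonlinearity is of class $C^{1,\alpha}$ with $0<\alpha\le 1$. If the spectral intervals $[a_i,b_i]$, listed in increasing order, satisfy
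$[a_m,b_m]\cap[a_i+\alpha a_j,\,\alpha b_i+b_j]=\emptyset$ for all $i\le m\le j$,
we construct global $C^1$ conjugacies that are uniformly $C^{1,\beta}$ near the origin, in discrete and in continuous time. For every other hyperbolic spectrum we give a counterexample. In particular, the spectral gap condition of Backes, Dragi\v cevi\'c and Zhang is replaced by a condition of Belitskii type that cannot be weakened.

\vskip 0.2cm
{\bf AMS (2020) subject classification:} 37C15, 37C60, 37D25
\end{abstract}

\maketitle

\section{Introduction}

Hyperbolicity is the standard hypothesis under which a nonlinear system can be compared with its linear part. For nonautonomous systems it takes the form of an exponential dichotomy, a notion that originates in \cite{Per}. Contraction and expansion need not occur at exponential speed, however, and this led to the polynomial dichotomies of \cite{BV,BS}. Both notions are instances of a \emph{$\mu$-dichotomy}. Here one asks that a sequence $(A_n)_{n\in\N}$ of invertible operators on $\R^d$ have invariant projections $P_n$ such that, for $m>n$,
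\[
\|A_{m-1}\cdots A_nP_n\|+\|A_n^{-1}\cdots A_{m-1}^{-1}(\Id-P_m)\|\le K(\mu_m/\mu_n)^{-\lambda},
\]
where $K,\lambda>0$ and $\mu_n$ increases to infinity. Nonuniform behaviour is included by letting the norm depend on time.

This paper is about the smooth linearization of $x_{n+1}=A_nx_n+g_n(x_n)$. Thus we look for diffeomorphisms $\psi_n$ with
\begin{equation}\label{conj}
\psi_{n+1}\circ(A_n+g_n)=A_n\circ\psi_n,\quad n\in\N.
\end{equation}
When the maps $A_n+g_n$ are diffeomorphisms, \eqref{conj} can be solved recursively. The question is whether $D\psi_n$ and $D\psi_n^{-1}$ can be controlled near the origin uniformly in $n$. The answer involves the dichotomy spectrum, a union of intervals $I_i=[a_i,b_i]$ with
\begin{equation}\label{order}
a_1\le b_1<\dots<a_k\le b_k<0<a_{k+1}\le b_{k+1}<\dots<a_r\le b_r.
\end{equation}
For nonuniform polynomial dichotomies and nonlinearities of class $C^{1,1}$, Backes, Dragi\v cevi\'c and Zhang \cite[Theorem 3]{BDZ} obtained such $C^1$ conjugacies under two hypotheses. In additive notation, these are the spectral gap condition
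\begin{equation}\label{gap}
a_{k+1}-b_k>\max\{b_r,-a_1\}
\end{equation}
and the spectral band condition
\begin{equation}\label{band}
b_i-a_i<-b_k\quad(i\le k),\qquad b_j-a_j<a_{k+1}\quad(j>k).
\end{equation}
They recently extended the result to $\mu$-dichotomies \cite{BDZ2}, still assuming \eqref{gap} and $C^{1,1}$ regularity.

We allow nonlinearities of class $C^{1,\alpha}$, $0<\alpha\le1$, and show that the right hypothesis is
\begin{equation}\label{nonres}
I_m\cap[a_i+\alpha a_j,\ \alpha b_i+b_j]=\emptyset\quad\text{whenever } i\le m\le j.
\end{equation}
Under \eqref{nonres}, our main result (Theorem~\ref{main}) gives global $C^1$ conjugacies whose derivatives are uniformly bounded and uniformly H\"older continuous near the origin. Conversely, every family \eqref{order} that violates \eqref{nonres} is the spectrum of a system without such conjugacies (Theorem~\ref{sharp}). For $\alpha=1$, condition \eqref{nonres} consists of \eqref{band} and the requirement that each sum $I_i+I_j$, $i\le k<j$, lie in \emph{some} gap of the spectrum. Condition \eqref{gap} puts all these sums in the single gap $(b_k,a_{k+1})$. Our counterexamples for $\alpha=1$ are $C^\infty$ and do not even admit uniformly bi-Lipschitz conjugacies.

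Let us place these results among earlier ones. Sternberg \cite{St} linearized hyperbolic diffeomorphisms under smoothness and non-resonance assumptions of high order. Hartman \cite{H1} showed that $C^{1,1}$ contractions are $C^1$ linearizable, and he found a resonant saddle that is not \cite{H2}. Belitskii \cite{Be1,Be2} identified the sharp condition on the moduli of the eigenvalues, which is \eqref{nonres} for $\alpha=1$ and intervals reduced to points. Zhang, Lu and Zhang \cite{ZLZ} pointed out that Belitskii's proof uses an additional invariance assumption. They proved his theorem for $C^2$ maps and extended it to random systems, with $C^{1,\beta}$ conjugacies for $C^{2,\alpha}$ maps. Together with \cite{BDZ,BDZ2}, their work is the closest to ours. It requires two derivatives and a spectrum made of points, namely the Lyapunov exponents.

Below $C^{1,1}$, sharp thresholds are known in the plane. They are due to Zhang and Zhang \cite{ZZ11,ZZ14} on the H\"older scale and to Tong and Li \cite{TL} for general moduli of continuity. In higher dimension there are sufficient conditions for contractions \cite{LZZ} and for saddles with narrow stable and unstable spectra \cite{New}. As far as we know, for $\alpha<1$ the criterion \eqref{nonres} is new for saddles of dimension at least three even in the autonomous case (Corollary~\ref{auto}).

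The nonautonomous theory begins with Palmer's topological theorem \cite{Pal}. Theorems of Sternberg type appear in \cite{CDS} and, for general growth rates, in \cite{DS2}. Conditions \eqref{gap} and \eqref{band} entered the subject through \cite{DZZ}, which builds on the Banach space theorem of \cite{ZZJ}. Without \eqref{gap}, the papers \cite{DZZ20,BDZ,BDZ2} give conjugacies that are H\"older continuous and differentiable at the origin. We take from \cite{BDZ,DS} the idea of passing to exponential behaviour by rescaling time. Our proofs do not use any earlier linearization theorem.

Section~\ref{s2} introduces dichotomies, their spectra and the non-resonance condition. Section~\ref{s3} contains the central construction, in the exponential setting. In Section~\ref{s4} we prove the main theorem and its optimality, and in Section~\ref{s5} we treat continuous time. Two auxiliary propositions are proved in Appendices A and B.

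\section{Dichotomies and dichotomy spectrum}\label{s2}

We write $\N=\{1,2,\dots\}$ and $\Z^+=\N\cup\{0\}$. For a sequence of invertible operators $A_n$, put
\[
\cA(m,n):=\begin{cases}A_{m-1}\cdots A_n,&m>n;\\ \Id,&m=n;\\ A_m^{-1}\cdots A_{n-1}^{-1},&m<n.\end{cases}
\]
The symbols $\cB(m,n)$, $\cF(m,n)$, $\cG(m,n)$ have the same meaning for sequences of bijections $B_n$, $F_n$, $G_n$. The $\beta$-H\"older seminorm of a map $u$ is denoted by $[u]_\beta$.

\subsection{Dichotomies with respect to a sequence of norms}

A \emph{growth rate} is a strictly increasing unbounded sequence $\mu=(\mu_n)_{n\in\N}$ with $\mu_1=1$ and $\sup_n\mu_{n+1}/\mu_n<\infty$. We set
\[
\tau_n:=\log\mu_n,\qquad \delta_n:=\tau_{n+1}-\tau_n,\qquad \ell:=\sup_n\delta_n<\infty.
\]
Polynomial behaviour corresponds to $\mu_n=n$ and exponential behaviour to $\mu_n=e^{n-1}$. Let $\cS=\{\|\cdot\|_n;\ n\in\N\}$ be any sequence of norms on $\R^d$. For a linear map $T$ we write $\|T\|_{n\to m}:=\sup\{\|Tx\|_m:\|x\|_n\le1\}$.

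\begin{definition}\label{dich}
A sequence $\mathbb A=(A_n)_{n\in\N}$ of invertible operators admits a \emph{strong $\mu$-dichotomy with respect to $\cS$} if there are $K,\lambda,a>0$ and projections $P_n=\Id-Q_n$ such that $A_nP_n=P_{n+1}A_n$ and
\begin{itemize}
\item for $m\ge n$, both $\|\cA(m,n)P_n\|_{n\to m}$ and $\|\cA(n,m)Q_m\|_{m\to n}$ are at most $Ke^{-\lambda(\tau_m-\tau_n)}$;
\item for all $m,n\in\N$,
\begin{equation}\label{bg}
\|\cA(m,n)\|_{n\to m}\le Ke^{a|\tau_m-\tau_n|}.
\end{equation}
\end{itemize}
The \emph{dichotomy spectrum} $\Sigma_{\mu,\mathbb A,\cS}$ is the set of $\gamma\in\R$ for which $(e^{-\gamma\delta_n}A_n)_{n\in\N}$ has no such dichotomy.
\end{definition}

As in the theory of Sacker and Sell \cite{SS}, under \eqref{bg} the spectrum consists of at most $d$ compact intervals; see \cite{BDZ,BDZ2,DS}. We only need the following standard decomposition, which is proved in Appendix B.

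\begin{proposition}\label{split}
Suppose that \eqref{bg} holds and that $\Sigma_{\mu,\mathbb A,\cS}\subset\bigcup_{i=1}^r(a_i,b_i)$, where $a_1<b_1<\dots<a_r<b_r$. Then there are $C>0$ and projections $P^i_n$ such that $\sum_iP_n^i=\Id$, $P_n^iP_n^j=0$ for $i\ne j$, $A_nP^i_n=P^i_{n+1}A_n$ and
\[
\|\cA(m,n)P_n^i\|_{n\to m}\le\begin{cases}Ce^{b_i(\tau_m-\tau_n)},&m\ge n;\\ Ce^{a_i(\tau_m-\tau_n)},&m\le n.\end{cases}
\]
\end{proposition}

\subsection{The non-resonance condition}

From now on $\alpha\in(0,1]$, and $I_i=[a_i,b_i]$ are intervals satisfying \eqref{order} with $0\le k\le r$. For $i\le j$ we consider the nonempty interval
\[
J_{ij}:=[a_i+\alpha a_j,\ \alpha b_i+b_j].
\]

\begin{definition}
The intervals $I_1,\dots,I_r$ satisfy \emph{condition $\NR$} if $I_m\cap J_{ij}=\emptyset$ whenever $i\le m\le j$.
\end{definition}

This condition persists when the intervals are slightly enlarged. It is also unchanged when $I_1,\dots,I_r$ are replaced by $-I_r,\dots,-I_1$.

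\begin{proposition}\label{abc}
Condition $\NR$ is equivalent to the following three properties taken together:
\begin{itemize}
\item[(a)] $a_i>\alpha b_i+b_k$ for $i\le k$;
\item[(b)] $b_j<a_{k+1}+\alpha a_j$ for $j>k$;
\item[(c)] $J_{ij}$ is disjoint from $I_1\cup\dots\cup I_r$ for $i\le k<j$.
\end{itemize}
In particular, \eqref{gap} and \eqref{band} imply $(\mathrm N_1)$.
\end{proposition}

\begin{proof}
If $i\le j\le k$, the left endpoint of $J_{ij}$ is smaller than $a_i$. Hence $J_{ij}$ misses $I_i,\dots,I_j$ exactly when $\alpha b_i+b_j<a_i$, and these inequalities amount to (a). In the same way, the pairs $k<i\le j$ give (b). If $i\le k<j$, then $J_{ij}\subset(a_i,b_j)$, so $J_{ij}$ automatically misses $I_m$ for $m<i$ and for $m>j$. This gives (c). For $\alpha=1$, properties (a) and (b) are \eqref{band}, while \eqref{gap} says that $J_{ij}\subset(b_k,a_{k+1})$ for all $i\le k<j$.
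\end{proof}

\section{Smooth linearization under exponential dichotomy}\label{s3}

The proofs in \cite{ZZJ,DZZ,ZLZ} first decouple the system along its stable and unstable foliations. It is the smoothness of these foliations that calls for the gap condition in \cite{ZZJ,DZZ} and for second derivatives in \cite{ZLZ}. We avoid foliations and build the inverse conjugacy directly, as a sum of terms indexed by the pairs $i\le j$.

Splitting a function along coordinate subspaces and summing each piece over forward or backward orbits is a classical device; see \cite{St,Be1,BK}. Our version of it makes no preliminary change of variables. No regularity is lost before the last step, and no subspace has to be invariant for the nonlinear system. The term indexed by $(i,j)$ is driven by a second difference of the nonlinearity, and $\NR$ places the growth rate of this difference in a gap of the spectrum.

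\subsection{$C^{1,\beta}$ linearization under exponential dichotomy}

In this section $X=X_1\oplus\dots\oplus X_r$ is an orthogonal sum of real Hilbert spaces, with norm $|\cdot|$, and $x_i$ is the component of $x$ in $X_i$. We consider invertible operators $B_n$, $n\in\Z$, such that
\begin{equation}\label{block}
B_nX_i=X_i\quad\text{and}\quad e^{a_i}|v|\le|B_nv|\le e^{b_i}|v|\quad\text{for } v\in X_i.
\end{equation}

\begin{theorem}\label{exp}
Assume \eqref{block} and $\NR$. There are $\eta>0$ and $\beta\in(0,\alpha]$, depending only on $\alpha$ and the intervals, with the following property. Let $f_n\colon X\to X$, $n\in\Z$, be $C^1$ maps such that, for some $L>0$,
\begin{equation}\label{f}
f_n(0)=0,\quad Df_n(0)=0,\quad\sup_x\|Df_n(x)\|\le\eta,\quad[Df_n]_\alpha\le L.
\end{equation}
Then there are $C^1$-diffeomorphisms $h_n\colon X\to X$ and $M,\rho>0$ such that, for all $n\in\Z$,
\begin{itemize}
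\item $h_{n+1}\circ(B_n+f_n)=B_n\circ h_n$, $h_n(0)=0$ and $Dh_n(0)=\Id$;
\item for $|x|,|y|\le\rho$,
\[
\|Dh_n^{\pm1}(x)\|\le M,\qquad\|Dh_n^{\pm1}(x)-Dh_n^{\pm1}(y)\|\le M|x-y|^\beta.
\]
\end{itemize}
If $B_n$ and $f_n$ do not depend on $n$, then neither does $h_n$.
\end{theorem}

We prepare the proof by assigning a gap of the spectrum to each pair of indices.

\begin{lemma}\label{rates}
There are numbers $\gamma^-_{ij}\le\gamma_{ij}^+$, $1\le i\le j\le r$, such that
\begin{itemize}
\item[(i)] $[\gamma_{ij}^-,\gamma_{ij}^+]$ is disjoint from $I_1\cup\dots\cup I_r$;
\item[(ii)] $\gamma^+_{ij}\ge b_j+\alpha\min\{b_i,0\}$ and $\gamma_{ij}^-\le a_i+\alpha\max\{a_j,0\}$;
\item[(iii)] $\gamma_{il}^+\le\gamma_{ij}^+$ and $\gamma_{lj}^-\ge\gamma_{ij}^-$ for $i\le l\le j$.
\end{itemize}
\end{lemma}

\begin{proof}
For small $\varepsilon_0>0$, set
\[
[\gamma^-_{ij},\gamma^+_{ij}]:=\begin{cases}\{a_i-\varepsilon_0\},&j\le k;\\ J_{ij},&i\le k<j;\\ \{b_j+\varepsilon_0\},&i>k.\end{cases}
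\]
Then (i) and (ii) follow from Proposition~\ref{abc}. For $i\le k<j$ we have $\alpha b_i+b_j>a_i$ and $a_i+\alpha a_j<b_j$. Hence $\gamma_{ij}^+$ is nondecreasing in $j$ and $\gamma^-_{ij}$ is nondecreasing in $i$, which is (iii).
\end{proof}

Fix $\varepsilon\in(0,1]$ so small that each interval $[\gamma_{ij}^--2\varepsilon,\gamma_{ij}^++2\varepsilon]$ is still disjoint from $I_1\cup\dots\cup I_r$. Fix also $\Lambda\ge1$ larger than all the numbers $|a_i|$, $|b_i|$, $|\gamma^\pm_{ij}|$. The weights
\[
\omega_{ij}(t):=\max\{e^{\gamma_{ij}^-t},e^{\gamma_{ij}^+t}\},\qquad\tilde\omega_{ij}(t):=e^{\varepsilon|t|}\omega_{ij}(t),\qquad t\in\Z,
\]
are submultiplicative. Let $\Pi_{ij}$ be the orthogonal projection onto the sum of those $X_m$ with $b_m<\gamma_{ij}^-$, and define the Green function
\[
\Gamma_{ij}(m,n):=\begin{cases}\cB(m,n)\Pi_{ij},&m\ge n;\\ -\cB(m,n)(\Id-\Pi_{ij}),&m<n.\end{cases}
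\]
By \eqref{block}, its norm is at most $e^{(\gamma^-_{ij}-2\varepsilon)(m-n)}$ for $m\ge n$ and at most $e^{(\gamma^+_{ij}+2\varepsilon)(m-n)}$ for $m<n$. Let $w$ be $\omega_{ij}$ or $\tilde\omega_{ij}$. Using $w(s)\le w(t)w(s-t)$ and summing two geometric series, we get
\begin{equation}\label{green}
\sum_{s\in\Z}\|\Gamma_{ij}(n+t,n+s+1)\|\,w(s)\le\kappa\,w(t),\quad n,t\in\Z,
\end{equation}
where $\kappa\ge1$ depends only on $\alpha$ and the intervals.

Let $\chi\colon X\to[0,1]$ be a smooth function of $|x|^2$ that equals $1$ for $|x|\le1$ and $0$ for $|x|\ge2$. Put $\pi_{ij}x:=x_i+\dots+x_j$. We call a sequence $u=(u_n)_{n\in\Z}$ of $C^1$ maps $X\to X$ \emph{$\beta$-regular} if $u_n(0)=0$, $Du_n(0)=0$ and, on each ball, $[Du_n]_\beta$ is bounded uniformly in $n$. Given sequences $u^{ij}$, $i\le j$, we write
\[
\Phi_n^{ij}:=\pi_{ij}+\sum_{i\le i'\le j'\le j}u_n^{i'j'}\quad\text{for } i\le j,\qquad\Phi_n^{ij}:=0\quad\text{for } i>j.
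\]

\begin{lemma}\label{key}
Assume \eqref{f} with $\kappa\eta\le1/2$. For all $i\le j$ there are $\beta_{ij}\in(0,\alpha]$, depending only on $\alpha$ and the intervals, and a $\beta_{ij}$-regular sequence $u^{ij}$ such that $u_n^{ij}=u_n^{ij}\circ\pi_{ij}$ and
\begin{equation}\label{eq}
\begin{split}
u^{ij}_{n+1}\circ B_n-B_nu_n^{ij}=(\chi\circ\pi_{ij})\big(&f_n\circ\Phi_n^{ij}-f_n\circ\Phi_n^{i+1,j}\\
&-f_n\circ\Phi_n^{i,j-1}+f_n\circ\Phi_n^{i+1,j-1}\big).
\end{split}
\end{equation}
Moreover, for each $R>0$ there is $C>0$ such that, for $|x|\le R$ and $n,t\in\Z$,
\begin{gather}
|u_n^{ij}(x)|\le C\min\{|x_i|,|x_j|\},\label{ind1}\\
\big\|D\big(u^{ij}_{n+t}\circ\cB(n+t,n)\big)(x)\big\|\le C\omega_{ij}(t).\label{ind2}
\end{gather}
\end{lemma}

\begin{proof}
We use induction on $j-i$. Fix $i\le j$ and suppose that $u^{i'j'}$ has been constructed whenever $j'-i'<j-i$. Let $\beta_0$ be the least of $\alpha$ and the exponents of these sequences. We drop the indices $ij$ from $\pi$, $\omega$, $\tilde\omega$, $\Gamma$, and we write
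\[
\zeta:=\chi\circ\pi,\qquad\langle x\rangle:=\min\{|x_i|,|x_j|\}.
\]
The map $q_n:=\Phi_n^{ij}-u_n^{ij}$ involves only sequences that are already known, and so does
\[
E_n:=f_n\circ q_n-f_n\circ\Phi_n^{i+1,j}-f_n\circ\Phi_n^{i,j-1}+f_n\circ\Phi_n^{i+1,j-1}.
\]
The sequences $(q_n-\pi)$ and $(E_n)$ are $\beta_0$-regular and depend only on $\pi x$. Equation \eqref{eq} for $u=u^{ij}$ reads
\begin{equation}\label{eq2}
u_{n+1}(B_nx)-B_nu_n(x)=N_n(x,u_n(x)),
\end{equation}
where
\[
N_n(x,y):=\zeta(x)\big(f_n(q_n(x)+y)-f_n(q_n(x))+E_n(x)\big).
\]

For $n\in\Z$, $|x|\le R$ and $v\in X$, put $x(t):=\cB(n+t,n)x$ and $v(t):=\cB(n+t,n)v$. We call $t$ \emph{active} if $|\pi x(t)|\le2$. Constants $C$ may depend on $R$, but not on $n$, $t$, $x$ or $v$.

\emph{Step 1: linear orbits.} Let $t$ be active and $l\in\{i,j\}$. By \eqref{block} and $|x_l(t)|\le2$, we have $|x_l(t)|\le Ce^{\min\{b_l,0\}t}$ if $t\ge0$, and $|x_l(t)|\le Ce^{\max\{a_l,0\}t}$ if $t\le0$. Since $\alpha\le1$ and $i\le j$,
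\begin{align*}
b_i+\alpha\min\{b_j,0\}&\le b_j+\alpha\min\{b_i,0\},\\
a_j+\alpha\max\{a_i,0\}&\ge a_i+\alpha\max\{a_j,0\}.
\end{align*}
Lemma~\ref{rates}(ii) therefore gives, for active $t$,
\begin{align}
|x_i(t)|^\alpha|\pi v(t)|+|x_j(t)|^\alpha|v_i(t)|&\le C\omega(t)|v|\quad\text{if } t\ge0,\label{fut}\\
|x_j(t)|^\alpha|\pi v(t)|+|x_i(t)|^\alpha|v_j(t)|&\le C\omega(t)|v|\quad\text{if } t\le0.\label{past}
\end{align}

\emph{Step 2: the error term.} We claim that, for active $t$,
\begin{equation}\label{err}
|E_{n+t}(x(t))|\le C\omega(t)\langle x\rangle,\qquad|DE_{n+t}(x(t))v(t)|\le C\omega(t)|v|.
\end{equation}
If $i=j$, then $E_n(x)=f_n(x_i)$. Thus $|E_n(x)|\le L|x_i|^{1+\alpha}$ and $|DE_n(x)v|\le L|x_i|^\alpha|v_i|$, and \eqref{err} follows from \eqref{fut} and \eqref{past}.

Let $i<j$. Omitting the time index, set $p:=\Phi^{i+1,j-1}$ and
\[
Y:=\Phi^{i,j-1}-p=x_i+\sum_{l=i}^{j-1}u^{il},\qquad Z:=\Phi^{i+1,j}-p=x_j+\sum_{l=i+1}^{j}u^{lj}.
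\]
Then $q=p+Y+Z$ and
\[
E=f(p+Y+Z)-f(p+Y)-f(p+Z)+f(p).
\]
On the set $|\pi x|\le2$ we have $|Y|\le C|x_i|$ and $|Z|\le C|x_j|$, by \eqref{ind1}. The formula $E=\int_0^1\big(Df(p+Z+sY)-Df(p+sY)\big)Y\,ds$ and its counterpart with $Y$ and $Z$ exchanged show that, on this set,
\[
|E(x)|\le C\min\{|x_j|^\alpha|x_i|,\ |x_i|^\alpha|x_j|\}.
\]
The first estimate in \eqref{err} now follows from \eqref{fut} and \eqref{past}, applied with $v=x_i$ and with $v=x_j$. Next,
\begin{align*}
DE={}&\big(Df(q)-Df(p+Z)\big)D(p+Z)-\big(Df(p+Y)-Df(p)\big)Dp\\
&+\big(Df(q)-Df(p+Y)\big)DY.
\end{align*}
This identity and its counterpart with $Y$ and $Z$ exchanged yield, for $|\pi x|\le2$,
\begin{align}
|DE(x)v|&\le C|x_i|^\alpha|\pi v|+C|x_j|^\alpha|DY(x)v|,\label{DE1}\\
|DE(x)v|&\le C|x_j|^\alpha|\pi v|+C|x_i|^\alpha|DZ(x)v|.\label{DE2}
\end{align}
By \eqref{ind2} and Lemma~\ref{rates}(iii),
\begin{align*}
|DY_{n+t}(x(t))v(t)|&\le|v_i(t)|+C\omega(t)|v|\quad\text{if } t\ge0,\\
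|DZ_{n+t}(x(t))v(t)|&\le|v_j(t)|+C\omega(t)|v|\quad\text{if } t\le0.
\end{align*}
Recall that $|x_i(t)|,|x_j(t)|\le2$ for active $t$. The second estimate in \eqref{err} thus follows from \eqref{DE1} and \eqref{fut} when $t\ge0$, and from \eqref{DE2} and \eqref{past} when $t\le0$.

\emph{Step 3: an invariant set.} Given a sequence $u$ and $n\in\Z$, write
\[
U_t(x):=u_{n+t}(x(t)),\qquad V_t(x):=N_{n+t}(x(t),U_t(x)).
\]
Define $(\cT u)_n:=\sum_{s\in\Z}\Gamma(n,n+s+1)V_s$. A shift of the summation index gives
\begin{equation}\label{T}
(\cT u)_{n+t}(x(t))=\sum_{s\in\Z}\Gamma(n+t,n+s+1)V_s(x).
\end{equation}
Put $\theta:=\varepsilon/(3\Lambda)$ and $\beta=\beta_{ij}:=\theta\beta_0$. Let $\cM$ be the set of sequences $u$ of $C^1$ maps with $u_n=u_n\circ\pi$ and $Du_n(0)=0$ such that, for all $R$, $n$ and $t$, on the ball $|x|\le R$,
\begin{equation}\label{M}
\begin{gathered}
|U_t(x)|\le M_0(R)\omega(t)\langle x\rangle,\qquad\|DU_t(x)\|\le M_1(R)\omega(t),\\
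[DU_t]_\beta\le M_2(R)\tilde\omega(t).
\end{gathered}
\end{equation}
We choose the functions $M_0$, $M_1$, $M_2$, in this order, so that $\cT\cM\subset\cM$. Let $u\in\cM$.

The map $N_n$ is $\eta$-Lipschitz in $y$. Hence \eqref{err} gives
\[
|V_t(x)|\le(\eta M_0(R)+C_0(R))\,\omega(t)\langle x\rangle,
\]
with $C_0$ independent of $M_0$, $M_1$, $M_2$. By \eqref{green}, \eqref{T} and $\kappa\eta\le1/2$, the choice $M_0:=2\kappa C_0$ ensures that $\cT u$ satisfies the first inequality in \eqref{M}.

Next, $DV_t=\mathsf a_tDU_t+\mathsf b_t$, where
\begin{align*}
\mathsf a_t(x)&:=D_yN_{n+t}(x(t),U_t(x)),\\
\mathsf b_t(x)&:=D_xN_{n+t}(x(t),U_t(x))\,\cB(n+t,n).
\end{align*}
Here $D_yN_n(x,y)=\zeta Df_n(q_n+y)$, so $\|\mathsf a_t\|\le\eta$, and
\begin{align*}
D_xN_n(x,y)v={}&(D\zeta\, v)\big(f_n(q_n+y)-f_n(q_n)+E_n\big)\\
&+\zeta\big(Df_n(q_n+y)-Df_n(q_n)\big)Dq_nv+\zeta DE_nv.
\end{align*}
Both partial derivatives vanish for $|\pi x|\ge2$. For $|\pi x|\le2$ we have $|u_n(x)|\le M_0(2)\langle x\rangle$ and $|E_n(x)|\le C\langle x\rangle$, whence
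\[
|D_xN_n(x,u_n(x))v|\le C\langle x\rangle^\alpha|\pi v|+|DE_n(x)v|.
\]
From \eqref{fut}, \eqref{past} and \eqref{err} we obtain $\|\mathsf b_t(x)\|\le C_1(R)\omega(t)$, where $C_1$ depends on $M_0$ but not on $M_1$ or $M_2$. Also $\mathsf b_t(0)=0$. By \eqref{green}, the series \eqref{T} can be differentiated term by term, and $D(\cT u)_n(0)=0$. With $M_1:=2\kappa C_1$, the sequence $\cT u$ satisfies the second inequality in \eqref{M}.

Finally, consider the maps $x\mapsto D_yN_n(x,u_n(x))$ and $x\mapsto D_xN_n(x,u_n(x))$. They vanish for $|\pi x|\ge2$, and $u_n$ is $M_1(2)$-Lipschitz on the set $|\pi x|\le2$. The formulas above show that both maps are $\beta_0$-H\"older on $X$, with a constant independent of $n$, $u$ and $M_2$. Since $\|\cB(n+t,n)\|\le e^{\Lambda|t|}$ and $\omega(t)\ge e^{-\Lambda|t|}$, we get
\[
[\mathsf a_t]_{\beta_0}\le Ce^{\Lambda|t|},\qquad[\mathsf b_t]_{\beta_0}\le Ce^{2\Lambda|t|}\le C\omega(t)e^{3\Lambda|t|}.
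\]
On the ball $|x|\le R$, the inequality $[g]_{\theta\beta_0}\le(2\sup\|g\|)^{1-\theta}[g]_{\beta_0}^\theta$ now gives $[\mathsf a_t]_\beta\le Ce^{\varepsilon|t|}$ and $[\mathsf b_t]_\beta\le C\tilde\omega(t)$. Therefore
\[
[DV_t]_\beta\le\eta[DU_t]_\beta+[\mathsf a_t]_\beta M_1(R)\omega(t)+[\mathsf b_t]_\beta\le(\eta M_2(R)+C_2(R))\,\tilde\omega(t),
\]
with $C_2$ independent of $M_2$. Taking $M_2:=2\kappa C_2$ and using \eqref{green} with $w=\tilde\omega$, we conclude that $\cT\cM\subset\cM$.

\emph{Step 4: convergence.} Let $u^{(0)}:=0$ and $u^{(l+1)}:=\cT u^{(l)}\in\cM$. Since $N_n$ is $\eta$-Lipschitz in $y$, \eqref{green} and \eqref{T} give by induction
\[
|U_t^{(l+1)}(x)-U_t^{(l)}(x)|\le2^{-l}RM_0(R)\omega(t),\quad|x|\le R.
\]
Thus $u^{(l)}_n$ converges to some $u_n$ uniformly on balls, and $\cT u=u$. For any $C^1$ map $g$ and $\delta>0$ we have $\|Dg(x)\|\le2\delta^{-1}\sup|g|+\delta^\beta[Dg]_\beta$, where the right side is computed on the ball of radius $\delta$ about $x$. Applied to differences of iterates, this shows that $Du_n^{(l)}$ also converges uniformly on balls. Hence $u\in\cM$. In particular, $u$ is $\beta$-regular and satisfies \eqref{ind1} and \eqref{ind2}.

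The operator $\Gamma(n+1,m)-B_n\Gamma(n,m)$ equals $\Id$ for $m=n+1$ and $0$ otherwise. So \eqref{T} gives $U_1-B_nU_0=V_0$, which is \eqref{eq2}.
\end{proof}

Lemma~\ref{key} will give a conjugacy near the origin. To make it global we use the next result, whose proof is in Appendix A.

\begin{proposition}\label{glob}
Assume \eqref{block}. There is $\eta_1>0$, depending only on the intervals, with the following property. Let $\delta>0$, and let $f_n\colon X\to X$, $n\in\Z$, be $C^1$ maps such that $\sup_x\|Df_n(x)\|\le\eta_1$ and $f_n(x)=0$ for $|x|\le2\delta$. Then there are $C^1$-diffeomorphisms $W_n$ of $X$ such that $W_{n+1}\circ(B_n+f_n)=B_n\circ W_n$ and $W_n(x)=x$ for $|x|<\delta$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{exp}]
Assume $\kappa\eta\le1/2$. Let $\beta:=\min\beta_{ij}$ and $\Phi_n:=\Phi_n^{1r}$, so that $(\Phi_n-\Id)$ is $\beta$-regular. For $|x|\le1$ all the cut-off factors in \eqref{eq} equal $1$. The expression in large parentheses in \eqref{eq} vanishes for $i>j$, so its sum over $i\le j$ equals its sum over all $1\le i,j\le r$. This sum telescopes to $f_n\circ\Phi_n^{1r}$. Hence
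\begin{equation}\label{loc}
\Phi_{n+1}(B_nx)=(B_n+f_n)(\Phi_n(x)),\quad|x|\le1.
\end{equation}

For $\delta\in(0,1]$ put $\Psi_n(x):=x+\chi(x/\delta)(\Phi_n(x)-x)$. Then $\|D\Psi_n(x)-\Id\|\le C\delta^\beta$ on $X$, and we fix $\delta$ with $C\delta^\beta\le\eta$. Since $\eta\le1/2$, each $\Psi_n$ is a diffeomorphism. Moreover, $D\Psi_n^{\pm1}$ are bounded and $\beta$-H\"older, uniformly in $n$. Set
\[
\hat f_n:=\Psi_{n+1}^{-1}\circ(B_n+f_n)\circ\Psi_n-B_n.
\]
By \eqref{loc}, $\hat f_n(x)=0$ for $|x|\le\delta e^{-\Lambda}$. By the chain rule, $\|D\hat f_n(x)\|\le C'\eta$ with $C'$ depending only on $\Lambda$. We require $C'\eta\le\eta_1$ and apply Proposition~\ref{glob} to $(\hat f_n)$.

The diffeomorphisms $h_n:=W_n\circ\Psi_n^{-1}$ conjugate $B_n+f_n$ to $B_n$. On a ball independent of $n$ we have $h_n=\Psi_n^{-1}$ and $h_n^{-1}=\Psi_n$, which gives the stated normalization and estimates. If $B_n$ and $f_n$ are independent of $n$, so is every map constructed here and in Appendix A.
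\end{proof}

\subsection{The autonomous case}

\begin{corollary}\label{auto}
Let $F$ be a $C^{1,\alpha}$ local diffeomorphism of $\R^d$ with a hyperbolic fixed point at $0$. Let $\lambda_1<\dots<\lambda_r$ be the logarithms of the moduli of the eigenvalues of $DF(0)$. If
\[
\lambda_m\notin[\lambda_i+\alpha\lambda_j,\ \alpha\lambda_i+\lambda_j]\quad\text{whenever } i\le m\le j,
\]
then $F$ is locally $C^{1,\beta}$ conjugate to $DF(0)$ for some $\beta>0$.
\end{corollary}

\begin{proof}
Sufficiently short nondegenerate intervals centred at the $\lambda_i$ satisfy $\NR$. For a suitable inner product, $B_n:=DF(0)$ satisfies \eqref{block} with these intervals. Apply Theorem~\ref{exp} to $f_n(x):=\chi(x/\delta)(F(x)-DF(0)x)$ with $\delta$ small.
\end{proof}

\begin{remark}
For $\alpha=1$ this is Belitskii's statement at its original regularity $C^{1,1}$, with a $C^{1,\beta}$ conjugacy. For a planar saddle the condition holds for every $\alpha$, and for a planar contraction with $r=2$ it reads $\alpha>1-\lambda_2/\lambda_1$. These are the thresholds found in \cite{ZZ11,ZZ14}.
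\end{remark}

\section{Smooth linearization under $\mu$-dichotomy}\label{s4}

\subsection{$C^{1,\beta}$ linearization under $\mu$-dichotomy}

The following is our main result.

\begin{theorem}\label{main}
Let $\mathbb A=(A_n)_{n\in\N}$ admit a strong $\mu$-dichotomy with respect to a sequence of norms $\cS$ on $\R^d$. Suppose that $\Sigma_{\mu,\mathbb A,\cS}\subset I_1\cup\dots\cup I_r$, where the intervals satisfy \eqref{order} and $\NR$. Let $g_n\colon\R^d\to\R^d$ be $C^1$ maps such that, for some $c,L>0$ and all $n\in\N$ and $x,y\in\R^d$,
\begin{equation}\label{g}
\begin{gathered}
g_n(0)=0,\qquad Dg_n(0)=0,\qquad\|Dg_n(x)\|_{n\to n+1}\le c\,\delta_n,\\
\|Dg_n(x)-Dg_n(y)\|_{n\to n+1}\le L\,\delta_n\|x-y\|_n^\alpha.
\end{gathered}
\end{equation}
If $c$ is small enough, independently of $L$, then there are $C^1$-diffeomorphisms $\psi_n$ of $\R^d$ satisfying \eqref{conj}, $\psi_n(0)=0$ and $D\psi_n(0)=\Id$. Moreover, there are $M,\rho>0$ such that
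\begin{equation}\label{psi}
\begin{gathered}
\|D\psi_n^{\pm1}(x)\|_{n\to n}\le M,\\
\|D\psi_n^{\pm1}(x)-D\psi_n^{\pm1}(y)\|_{n\to n}\le M\|x-y\|_n^\beta
\end{gathered}
\end{equation}
for all $n\in\N$ and $\|x\|_n,\|y\|_n\le\rho$. The exponent $\beta\in(0,\alpha]$ depends only on $\alpha$ and the intervals.
\end{theorem}

\begin{proof}
\emph{Step 1: bounded stretches of time.} Put $G_n:=A_n+g_n$, $T:=1+\ell$ and $K_1:=Ke^{aT}\ge1$, and assume that $4K_1^3Tc\le1$. Let $m\ge n$ and $\tau_m-\tau_n\le T$. We have
\begin{equation}\label{voc}
D\cG(m,n)(x)=\cA(m,n)+\sum_{l=n}^{m-1}\cA(m,l+1)Dg_l(\cG(l,n)(x))D\cG(l,n)(x)
\end{equation}
and $\sum_{l=n}^{m-1}\delta_l\le T$. By \eqref{bg}, \eqref{g} and induction on $m$, it follows that $\|D\cG(m,n)(x)\|_{n\to m}\le2K_1$ and
\begin{equation}\label{fin1}
\|D\cG(m,n)(x)-\cA(m,n)\|_{n\to m}\le2K_1^2Tc.
\end{equation}
Let $H_m:=\|D\cG(m,n)(x)-D\cG(m,n)(y)\|_{n\to m}$. Then $H_n=0$, and for $m>n$ formula \eqref{voc} gives
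\[
H_m\le K_1T\Big(c\max_{n\le l<m}H_l+L(2K_1)^{1+\alpha}\|x-y\|_n^\alpha\Big).
\]
Another induction yields
\begin{equation}\label{fin2}
H_m\le TL(2K_1)^{2+\alpha}\|x-y\|_n^\alpha.
\end{equation}
By \eqref{fin1}, the derivative of $\cA(n,m)\circ\cG(m,n)$ is everywhere within $1/2$ of the identity. Hence $\cG(m,n)$ is a diffeomorphism, and in particular so is each $G_n$. Together with \eqref{fin2}, this also shows that the derivative of $\cG(n,m)$ is bounded and $\alpha$-H\"older, with constants independent of $m$ and $n$.

\emph{Step 2: rescaling time.} After enlarging the intervals slightly, we may assume that the spectrum lies in the union of nonempty intervals $(a_i+\varepsilon_1,b_i-\varepsilon_1)$, for some $\varepsilon_1>0$. Let $P_n^i$ be given by Proposition~\ref{split} for these smaller intervals. For $q\in\Z$ let $n_q:=\min\{n\in\N:\tau_n\ge q\}$. Then $n_q=1$ for $q\le0$, and $q\le\tau_{n_q}\le q+\ell$ for $q\ge0$. Set
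\begin{alignat*}{3}
B_q&:=\cA(n_{q+1},n_q),&\qquad f_q&:=\cG(n_{q+1},n_q)-B_q&\qquad&\text{for } q\ge0,\\
B_q&:=\textstyle\sum_ie^{(a_i+b_i)/2}P_1^i,&f_q&:=0&&\text{for } q<0.
\end{alignat*}
With $w_i(t):=\max\{e^{a_it},e^{b_it}\}$, we then have
\[
\|\cB(p,q)P^i_{n_q}\|_{n_q\to n_p}\le Ce^{-\varepsilon_1|p-q|}w_i(p-q),\quad p,q\in\Z.
\]
By John's ellipsoid theorem, there are inner product norms $\|\cdot\|'_q$ such that $\|x\|_{n_q}\le\|x\|_q'\le\sqrt d\,\|x\|_{n_q}$. Define
\[
|x|_q^2:=\sum_{i=1}^r\sum_{p\in\Z}\bigg(\frac{\|\cB(p,q)P^i_{n_q}x\|'_p}{w_i(p-q)}\bigg)^2.
\]
Then $|\cdot|_q$ is an inner product norm, equivalent to $\|\cdot\|_{n_q}$ uniformly in $q$, for which the ranges of the $P^i_{n_q}$ are orthogonal. Since $e^{a_i}\le w_i(t+1)/w_i(t)\le e^{b_i}$, every $v$ in the range of $P^i_{n_q}$ satisfies
\[
e^{a_i}|v|_q\le|B_qv|_{q+1}\le e^{b_i}|v|_q.
\]
The rank of $P^i_{n_q}$ does not depend on $q$. We can therefore identify each $(\R^d,|\cdot|_q)$ isometrically with one space $X=X_1\oplus\dots\oplus X_r$ so that \eqref{block} holds. By \eqref{fin1} and \eqref{fin2}, the maps $f_q$ satisfy \eqref{f} when $c$ is small, with a new constant $L$. Let $h_q$ be the diffeomorphisms given by Theorem~\ref{exp}, viewed as maps of $\R^d$.

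\emph{Step 3: the conjugacies.} The maps $\psi_n:=\cA(n,1)\circ h_0\circ\cG(1,n)$ satisfy \eqref{conj}, fix the origin and are tangent to the identity there. For $q\ge0$ we have $h_q\circ\cG(n_q,1)=\cA(n_q,1)\circ h_0$, and hence
\[
\psi_n=\cA(n,n_q)\circ h_q\circ\cG(n_q,n).
\]
Take $q=\lceil\tau_n\rceil$, so that $0\le\tau_{n_q}-\tau_n\le T$. Then \eqref{psi} follows from \eqref{bg}, Step 1 and the estimates in Theorem~\ref{exp}.
\end{proof}

We now specialize to the setting of \cite{BDZ}. Suppose that $\mathbb A$ has a nonuniform strong polynomial dichotomy with nonuniformity exponent $\varepsilon\ge0$. By \cite[Proposition 1]{BDZ} and its proof, $\mathbb A$ then satisfies Definition~\ref{dich} with $\mu_n=n$, for norms such that
\begin{equation}\label{norms}
\|x\|\le\|x\|_n\le Cn^{2\varepsilon}\|x\|.
\end{equation}

\begin{corollary}\label{poly}
Let $\mathbb A$ and $\cS$ be as in Theorem~\ref{main}, with $\mu_n=n$, and assume \eqref{norms}. Let $g_n$ be $C^1$ maps with $g_n(0)=0$, $Dg_n(0)=0$ and
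\[
\|Dg_n(x)\|\le\frac{c}{(n+1)^{1+2\varepsilon}},\qquad\|Dg_n(x)-Dg_n(y)\|\le\frac{L\|x-y\|^\alpha}{(n+1)^{1+2\varepsilon}}.
\]
If $c$ is small enough, there are $C^1$-diffeomorphisms $\psi_n$ satisfying \eqref{conj} and constants $M,\rho,\beta>0$ such that, for $\|x\|,\|y\|\le\rho n^{-2\varepsilon}$,
\[
\|D\psi_n^{\pm1}(x)\|\le Mn^{2\varepsilon},\quad\|D\psi_n^{\pm1}(x)-D\psi_n^{\pm1}(y)\|\le Mn^{2\varepsilon(1+\beta)}\|x-y\|^\beta.
\]
\end{corollary}

\begin{proof}
Since $\delta_n\ge1/(n+1)$, the hypotheses and \eqref{norms} give \eqref{g} with constants $Cc$ and $CL$. The conclusion follows from \eqref{psi} and \eqref{norms}.
\end{proof}

By Proposition~\ref{abc}, Corollary~\ref{poly} contains \cite[Theorem 3]{BDZ}. The next example shows that it applies to more spectra.

\begin{example}
Let $\mu_n=n$, let all the norms be Euclidean, and let
\[
A_n:=\operatorname{diag}\Big(\big(\tfrac{n}{n+1}\big)^4,\ \big(\tfrac{n}{n+1}\big)^2,\ \tfrac{n+1}{n}\Big).
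\]
The spectrum is $\{-4,-2,1\}$. Condition \eqref{gap} would require $3>4$, so the $C^1$ theorems of \cite{BDZ,BDZ2} do not apply. The resonance $-4=(-2)+(-2)$ violates Sternberg's condition as well. On the other hand, (a) in Proposition~\ref{abc} means $\alpha>1/2$, (b) always holds, and
\[
J_{13}=[-4+\alpha,\ 1-4\alpha],\qquad J_{23}=[-2+\alpha,\ 1-2\alpha].
\]
Thus $\NR$ holds exactly when $\alpha>3/4$, and Corollary~\ref{poly} applies for all such $\alpha$.
\end{example}

\subsection{Optimality of the non-resonance condition}

In this subsection all the norms $\|\cdot\|_n$ equal the Euclidean norm. We consider two properties of a sequence of maps $\psi_n$. The first is that, for some $M,\rho>0$, all $n$ and all $\|p\|,\|p'\|\le\rho$,
\begin{equation}\label{lip}
M^{-1}\|p-p'\|\le\|\psi_n(p)-\psi_n(p')\|\le M\|p-p'\|.
\end{equation}
The second is that the $\psi_n$ are $C^1$ and
\begin{equation}\label{equi}
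\lim_{p\to0}\,\sup_n\|D\psi_n(p)-D\psi_n(0)\|=0.
\end{equation}
The conjugacies of Theorem~\ref{main} have both properties. For \eqref{lip} it suffices to know that $\psi_n(0)=0$ and that the first line of \eqref{psi} holds.

\begin{theorem}\label{sharp}
Let $\mu$ be a growth rate, and let $I_1,\dots,I_r$ satisfy \eqref{order} but not $\NR$. Then there is a sequence $\mathbb A$ on $\R^{r+3}$ with a strong $\mu$-dichotomy and spectrum $I_1\cup\dots\cup I_r$ that has the following property. For every $c>0$ there are maps $g_n$ satisfying \eqref{g} for which no solution $(\psi_n)$ of \eqref{conj} satisfies both \eqref{lip} and \eqref{equi}. If $\alpha=1$, the maps $g_n$ are $C^\infty$ and no solution of \eqref{conj} satisfies \eqref{lip}.
\end{theorem}

The construction is modelled on Hartman's example \cite{H2}. Case 2 below is a nonautonomous counterpart of the contractions without $C^1$ linearization found in \cite{RS} in Hilbert space and in \cite{ZZ14} in the plane.

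\begin{proof}
We construct a differential equation and then sample it at the times $\tau_n$. Choose $i\le m\le j$ with $I_m\cap J_{ij}\ne\emptyset$. Until Step 4 we assume that $i\le k$.

\emph{Step 1: the equation.} The points $\pm q^2$, $q\in\Z^+$, cut $\R$ into intervals, which we declare alternately to be of the first and of the second kind. For $p=(x,y,z,w_1,\dots,w_r)$ and $\eta>0$, consider
\begin{equation}\label{ode}
x'=\lambda(s)x,\quad y'=\nu y,\quad z'=\sigma(s)z+\eta\,\phi(x,y),\quad w_l'=\kappa_l(s)w_l.
\end{equation}
Here $\kappa_l$ equals $a_l$ on intervals of the first kind and $b_l$ on those of the second kind, and
\[
\phi(x,y):=xy\,(x^2+y^2)^{(\alpha-1)/2}\chi(x,y),
\]
with $\chi$ as in Section~\ref{s3}. The function $\phi$ vanishes on both axes, $D\phi(0)=0$, and $D\phi$ is bounded and $\alpha$-H\"older. If $\alpha=1$, then $\phi$ is $C^\infty$. For $0<x,y\le1/2$,
\begin{equation}\label{phi}
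\tfrac12\min\{x^\alpha y,xy^\alpha\}\le\phi(x,y)\le\min\{x^\alpha y,xy^\alpha\}.
\end{equation}
The remaining coefficients are chosen as follows.

\emph{Case 1: $j>k$.} The union of the intervals $[\lambda+\alpha\nu,\alpha\lambda+\nu]$ over $(\lambda,\nu)\in I_i\times I_j$ is connected and contains both endpoints of $J_{ij}$. We can therefore take constants $\lambda\in I_i$, $\nu\in I_j$ and $\sigma\in I_m$ with
\begin{equation}\label{res}
\lambda+\alpha\nu\le\sigma\le\alpha\lambda+\nu.
\end{equation}

\emph{Case 2: $j\le k$.} Now $a_i\le a_m\le\alpha b_i+b_j$. We take $\nu=b_j$. We let $(\lambda,\sigma)=(b_i,a_i)$ on intervals of the first kind and $(\lambda,\sigma)=(a_i,b_i)$ on those of the second kind.

Let $J$ be $[0,\infty)$ or $(-\infty,0]$. Suppose that maps $H_s$, $s\in J$, carry solutions of \eqref{ode} to solutions of its linear part. Suppose also that they satisfy \eqref{lip} and, if $\alpha<1$, \eqref{equi}, with $s$ in place of $n$. In Steps 2 and 3 we derive a contradiction.

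\emph{Step 2: a necessary inequality.} Put $\rho_0:=\frac12\min\{\rho,1\}$. Choose $T_0>0$ such that $\sqrt{r+3}\,Me^{-|\gamma|T_0}\le1/(2M)$ for every nonzero difference $\gamma$ of two linear coefficients of \eqref{ode} on an interval of the first kind. Let $[s_-,s_+]\subset J$ be an interval whose initial segment of length $2T_0$ lies in an interval of the first kind. In Case 1 we require this of the whole of $[s_-,s_+]$.

Let $x(s)$ and $y(s)$ be positive solutions of the first two equations in \eqref{ode}, and set
\[
Z(s):=\exp\int_{s_-}^s\sigma,\qquad S:=\eta\int_{s_-}^{s_+}\frac{\phi(x(s),y(s))}{Z(s)}\,ds.
\]
Assume that
\begin{equation}\label{small}
x(s),\ y(s),\ SZ(s)\le\rho_0\quad\text{on }[s_-,s_+].
\end{equation}
Let $p^\pm=(x,y,z^\pm,0)$ be the solutions of \eqref{ode} with $z^\pm(s_\pm)=0$. On $[s_-,s_+]$ we have $z^--z^+=SZ$ and $|z^\pm|\le SZ$, so $\|p^\pm\|\le\rho$ there. Since $(x,0,0,0)$, $(0,y,0,0)$ and $0$ also solve \eqref{ode}, the functions
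\[
\Delta^\pm(s):=H_s(p^\pm(s))-H_s(x(s),0,0,0)-H_s(0,y(s),0,0)+H_s(0)
\]
solve the linear equation. By \eqref{lip},
\begin{equation}\label{ends}
\|\Delta^-(s_-)\|\le2My(s_-),\qquad\|\Delta^+(s_+)\|\le2Mx(s_+).
\end{equation}
Moreover, $\Delta:=\Delta^--\Delta^+=H_s(p^-)-H_s(p^+)$ satisfies $S/M\le\|\Delta\|/Z\le MS$ on $[s_-,s_+]$.

Let $\Pi$ be the projection onto those coordinates whose coefficient equals $\sigma$ on intervals of the first kind. On $[s_-,s_-+2T_0]$, each remaining coordinate of $\Delta/Z$ is bounded by $MS$ and is a multiple of $e^{\gamma s}$, with $\gamma\ne0$ as above. At $s_-+T_0$ it is therefore at most $MSe^{-|\gamma|T_0}$ in absolute value. Hence $\|\Pi\Delta\|/Z\ge S/(2M)$ at $s_-+T_0$.

The coordinates retained by $\Pi$ have coefficient $\sigma(s)$ on the whole of $[s_-,s_+]$. This is clear in Case 1. In Case 2 these coordinates are $z$, $w_i$ and, if $a_i=b_i$, also $x$. So $\Pi\Delta^-/Z$ and $\Pi\Delta^+/Z$ are constant on $[s_-,s_+]$. Evaluating them at $s_-$ and $s_+$ respectively, we obtain
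\begin{equation}\label{nec}
S\le4M^2y(s_-)+2M\,\frac{\|\Delta^+(s_+)\|}{Z(s_+)}.
\end{equation}

\emph{Step 3: the contradiction.} In Case 1, take a small $\xi>0$ and put
\[
T_-:=|\lambda|^{-1}\log(\rho_0/\xi),\qquad T_+:=\nu^{-1}\log(\rho_0/\xi).
\]
Choose $s_*$ so that $[s_-,s_+]:=[s_*-T_-,s_*+T_+]$ lies in an interval of the first kind inside $J$. Let $x(s_*)=y(s_*)=\xi$, so that $x(s_-)=y(s_+)=\rho_0$. By \eqref{res}, $x^\alpha y/Z$ is nondecreasing on $[s_-,s_*]$, where $y\le x$. Likewise $xy^\alpha/Z$ is nonincreasing on $[s_*,s_+]$, where $x\le y$. Hence \eqref{phi} gives
\[
\frac{\eta\rho_0^\alpha}{2}\Big(T_-\,y(s_-)+T_+\frac{x(s_+)}{Z(s_+)}\Big)\le S\le\eta(T_-+T_+)\frac{\xi^{1+\alpha}}{Z(s_*)}.
\]
Since $\lambda\le\sigma\le\nu$, we have $\xi Z(s)/Z(s_*)\le\max\{x(s),y(s)\}\le\rho_0$. Thus $SZ\le\eta(T_-+T_+)\xi^\alpha\rho_0$, and \eqref{small} holds for small $\xi$. But $T_\pm\to\infty$ as $\xi\to0$, so the lower bound for $S$ contradicts \eqref{ends} and \eqref{nec}.

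In Case 2, fix $T_-\ge2T_0$ with $\eta\rho_0^\alpha T_->8M^2$. For any $T_+>0$ there is $s_*$ such that, with $s_\pm:=s_*\pm T_\pm$, the intervals $[s_-,s_*]$ and $[s_*,s_+]$ lie in $J$ and in intervals of the first and second kind respectively. Let $x(s_-)=\rho_0$ and $y(s_-)=\xi$. On $[s_-,s_+]$ the functions $x$, $y$, $Z$ decrease, and
\begin{equation}\label{xZ}
x(s)/Z(s)=\rho_0\,e^{(b_i-a_i)(T_--|s-s_*|)}.
\end{equation}
For $\xi\le\rho_0$ it follows from \eqref{phi} that $S\le\eta\rho_0e^{(b_i-a_i)T_-}\xi^\alpha/(\alpha|\nu|)$. We can thus fix $\xi>0$, independently of $T_+$, so that \eqref{small} holds and $y\le x$ on $[s_-,s_*]$. On this interval $x^\alpha y/Z$ is nondecreasing, because $a_i\le\alpha b_i+b_j$. Hence $S\ge\frac12\eta\rho_0^\alpha T_-\xi$.

By the choice of $T_-$, this contradicts \eqref{nec} once we know that $\|\Delta^+(s_+)\|/Z(s_+)\to0$ as $T_+\to\infty$. If $a_i<b_i$, this limit follows from \eqref{ends} and \eqref{xZ}. That covers the case $\alpha=1$, in which $a_i\le b_i+b_j<b_i$. If $a_i=b_i$, then $x(s_+)/Z(s_+)=\rho_0$. Since $x(s_+)$ and $y(s_+)$ tend to zero, \eqref{equi} and the mean value theorem give $\|\Delta^+(s_+)\|/x(s_+)\to0$, and the limit follows again.

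\emph{Step 4: sampling.} If $i\le k$, we use \eqref{ode} on $[0,\infty)$. If $i>k$, we apply Case 2 to $-I_r,\dots,-I_1$ with $J=(-\infty,0]$ and reverse time. Either way we obtain an equation of the form \eqref{ode} on $[0,\infty)$, possibly with $-\eta$ in place of $\eta$, for which no family $H_s$ as above exists. Each linear coefficient stays in one of the intervals $I_l$. For each $l$, some coefficient equals $a_l$ on arbitrarily long intervals and equals $b_l$ on arbitrarily long intervals.

Let $\varphi(t,s;\cdot)$ be the solution map of this equation and $T(t,s)$ that of its linear part. They differ only in the $z$ coordinate, by
\[
\pm\eta\int_s^te^{\int_u^t\sigma}\phi(x(u),y(u))\,du.
\]
For $|t-s|\le\ell$, the derivative of this expression with respect to the initial point vanishes at $0$. Its norm and its $\alpha$-H\"older seminorm are at most $C\eta|t-s|$. Hence
\[
A_n:=T(\tau_{n+1},\tau_n),\qquad g_n:=\varphi(\tau_{n+1},\tau_n;\cdot)-A_n
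\]
satisfy \eqref{bg} and, for small $\eta$, \eqref{g}. If $(\psi_n)$ solves \eqref{conj}, then $H_s:=T(s,\tau_n)\circ\psi_n\circ\varphi(\tau_n,s;\cdot)$ does not depend on $n$ and carries solutions to linear solutions. Choosing $n$ with $|s-\tau_n|\le\ell$, we see that each of \eqref{lip} and \eqref{equi} passes from $\psi_n$ to $H_s$, with new constants. This proves the assertions about conjugacies.

It remains to find the spectrum. If $\gamma$ lies in no $I_l$, each coefficient stays on one side of $\gamma$ at a positive distance, and a coordinate projection gives a dichotomy for $(e^{-\gamma\delta_n}A_n)$. Suppose now that $\gamma\in I_l$ and that this sequence has a dichotomy. For each of its orbits $(v_n)$, either $Q_nv_n=0$ for all $n$ or $\|v_n\|\le2\|Q_nv_n\|$ for all large $n$. Accordingly, $\|v_m\|/\|v_n\|$ tends to $0$ or to $\infty$ as $\tau_m-\tau_n\to\infty$, uniformly for large $n$. Both alternatives fail along the coordinate axis whose coefficient alternates between $a_l\le\gamma$ and $b_l\ge\gamma$. Hence the spectrum is $I_1\cup\dots\cup I_r$.
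\end{proof}

\begin{remark}
The contradiction uses only orbit segments inside a small ball, so it also excludes conjugacies defined only on a fixed ball about the origin. If all the $I_l$ are points and $\mu_n=e^{n-1}$, the example is autonomous. Thus the condition in Corollary~\ref{auto} is optimal too. In both cases optimality refers to the spectrum. We do not claim that every linear part with a resonant spectrum has a perturbation that cannot be linearized, and we do not determine the best exponent $\beta$.
\end{remark}

\begin{remark}
The perturbations in \cite{BDZ2} satisfy \eqref{g} with $\alpha=1$, because $(\mu_{n+1}-\mu_n)/\mu_n\le e^\ell\delta_n$. The band inequalities are written there in non-strict form. Theorem~\ref{main} covers the strict case. Theorem~\ref{sharp}, applied to $[-2,-1]\cup\{2\}$, shows that equality cannot be allowed for conjugacies that fix the origin, even under \eqref{gap}.
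\end{remark}

\subsection{The case of infinite-dimensional dynamics}

Theorem~\ref{exp} was proved in an arbitrary Hilbert space. Finite dimension entered Theorem~\ref{main} only through John's theorem and through the choice of complements in Appendix B. In a Hilbert space the subspaces $S(\gamma)$ of Appendix B are closed, being ranges of bounded projections, so orthogonal complements can be used. The ranges of $P^i_{n_q}$ for different $q$ are isomorphic Hilbert spaces and hence isometric.

Consequently, Theorem~\ref{main} holds for bounded invertible operators on a Hilbert space, provided that each $\|\cdot\|_n$ is an equivalent norm given by an inner product. We make no claim for general Banach norms, since the proof relies on smooth cut-off functions.

\section{The case of continuous time}\label{s5}

Let $A\colon[1,\infty)\to\R^{d\times d}$ be continuous, and consider
\begin{align}
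x'&=A(t)x,\label{lde}\\
x'&=A(t)x+f(t,x),\label{nde}
\end{align}
where $f$ and $D_xf$ are continuous on $[1,\infty)\times\R^d$. Let $T(t,s)$ be the evolution family of \eqref{lde}. Let $\mu$ be an increasing $C^1$ bijection of $[1,\infty)$, put $\tau:=\log\mu$, and let $\cS=\{\|\cdot\|_t;\ t\ge1\}$ be a family of norms.

A \emph{strong $\mu$-dichotomy} for \eqref{lde} is defined as in Definition~\ref{dich}, with $T(t,s)$, $\tau(t)$ and invariant projections $P(t)$ in place of $\cA(m,n)$, $\tau_n$ and $P_n$. The spectrum $\Sigma_{\mu,A(\cdot),\cS}$ is the set of $\gamma$ for which $x'=(A(t)-\gamma\tau'(t)\Id)x$ has no such dichotomy.

\begin{theorem}\label{cont}
Let \eqref{lde} admit a strong $\mu$-dichotomy with respect to $\cS$. Suppose that $\Sigma_{\mu,A(\cdot),\cS}\subset I_1\cup\dots\cup I_r$, where the intervals satisfy \eqref{order} and $\NR$. Assume that $f(t,0)=0$, $D_xf(t,0)=0$ and
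\begin{gather*}
\|D_xf(t,x)\|_{t\to t}\le c\,\tau'(t),\\
\|D_xf(t,x)-D_xf(t,y)\|_{t\to t}\le L\,\tau'(t)\|x-y\|_t^\alpha
\end{gather*}
for $t\ge1$ and $x,y\in\R^d$. If $c$ is small enough, there are $C^1$ maps $H,G\colon[1,\infty)\times\R^d\to\R^d$ such that:
\begin{itemize}
\item[i)] $H(t,\cdot)$ and $G(t,\cdot)$ are inverse to each other and fix the origin;
\item[ii)] $x(t)$ solves \eqref{nde} if and only if $H(t,x(t))$ solves \eqref{lde};
\item[iii)] for some $M,\rho,\beta>0$, the maps $\psi_t:=H(t,\cdot)$ satisfy \eqref{psi} with $t\ge1$ in place of $n$.
\end{itemize}
\end{theorem}

\begin{proof}
By the analogue of \eqref{bg}, $\|x\|_t$ is comparable to $\|T(1,t)x\|_1$ for bounded $t$. So the norms are uniformly equivalent on compact intervals of time, and the solutions $\varphi(t,s;x)$ of \eqref{nde} exist for all $t,s\ge1$. They are $C^1$ in $(t,s,x)$, and
\[
D_x\varphi(t,s;x)=T(t,s)+\int_s^tT(t,u)D_xf(u,\varphi(u,s;x))D_x\varphi(u,s;x)\,du.
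\]
Put $K_1:=Ke^a$ and assume $4K_1^3c\le1$. Fix $s$, $x$ and $y$, and let $t$ range over the compact interval on which $0\le\tau(t)-\tau(s)\le1$. Denote by $N_1$ and $N_2$ the finite suprema of $\|D_x\varphi(t,s;x)\|_{s\to t}$ and $\|D_x\varphi(t,s;x)-D_x\varphi(t,s;y)\|_{s\to t}$. The formula gives $N_1\le K_1+K_1cN_1$, so $N_1\le2K_1$ for every $x$. It then gives
\[
N_2\le K_1\big(cN_2+L(2K_1)^{1+\alpha}\|x-y\|_s^\alpha\big).
\]
Hence $\varphi(t,s;\cdot)$ satisfies the analogues of \eqref{fin1} and \eqref{fin2} with $T=1$. As before, its inverse has a uniformly bounded and uniformly $\alpha$-H\"older derivative.

Define $t_n$ by $\tau(t_n)=n-1$. Put $A_n:=T(t_{n+1},t_n)$ and $g_n:=\varphi(t_{n+1},t_n;\cdot)-A_n$, and use the norms $\|\cdot\|_{t_n}$ and the growth rate $e^{n-1}$. A dichotomy in continuous time restricts to the times $t_n$, so the spectrum of $(A_n)$ lies in $\Sigma_{\mu,A(\cdot),\cS}$. For small $c$, Theorem~\ref{main} gives conjugacies $\psi_n$. Set
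\[
H(t,x):=T(t,1)\psi_1(\varphi(1,t;x)),\qquad G(t,x):=\varphi\big(t,1;\psi_1^{-1}(T(1,t)x)\big).
\]
These maps are $C^1$ and satisfy i) and ii). By \eqref{conj}, $H(t,x)=T(t,t_n)\psi_n(\varphi(t_n,t;x))$ for every $n$. Choosing the least $n$ with $t_n\ge t$, we obtain iii) from \eqref{psi} and the estimates above.
\end{proof}

\begin{remark}
Let $\mu(t)=t$ and $\|x\|\le\|x\|_t\le Ct^{2\varepsilon}\|x\|$. Then Theorem~\ref{cont} needs only the decay $t^{-1-2\varepsilon}$ for $D_xf$ and for its H\"older seminorm. The corresponding assumptions in \cite[Theorem 5]{BDZ} are $t^{-1-4\varepsilon}$ and $t^{-1-5\varepsilon}$.
\end{remark}

\section{Appendix A}

We prove Proposition~\ref{glob} by means of wave operators, in the manner of Nelson \cite{Nel}.

\begin{lemma}\label{wave}
Let $F_n$ and $G_n$, $n\in\Z$, be $C^1$-diffeomorphisms of $X$ that agree on an open set $\Omega$ and map it into itself. Suppose that every forward orbit of either sequence enters $\Omega$. Then there are $C^1$-diffeomorphisms $W_n$ such that $W_{n+1}\circ F_n=G_n\circ W_n$ and $W_n=\Id$ on $\Omega$.
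\end{lemma}

\begin{proof}
Put $W_n:=\lim_{m\to\infty}\cG(n,m)\circ\cF(m,n)$. On the open set where $\cF(m_0,n)(x)\in\Omega$, the sequence is constant for $m\ge m_0$. These sets cover $X$. So $W_n$ is well defined and $C^1$, it satisfies the conjugacy equation, and it is the identity on $\Omega$. Exchanging the two sequences gives $C^1$ maps $W_n'$. For each $x$ and all large $m$ we have $\cG(m,n)(W_n(x))=\cF(m,n)(x)$. Hence $W_n'\circ W_n=\Id$, and by symmetry $W_n\circ W_n'=\Id$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{glob}]
Write $x=x^s+x^u$ with $x^s:=x_1+\dots+x_k$. Choose $\nu\in(0,1)$ such that $|B_nx^s|\le\nu|x^s|$ and $|B_nx^u|\ge\nu^{-1}|x^u|$. Let $\xi_0\colon[0,1]\to[0,1]$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,1]$. For $x\ne0$ put $\xi(x):=\xi_0(|x^u|^2/|x|^2)$, and set
\[
F_n:=B_n+f_n,\qquad G_n:=B_n+\xi f_n.
\]
We have $\|D\xi(x)\|\le C/|x|$, and $f_n$ vanishes near $0$. So $f_n$ and $\xi f_n$ are $C^1$ with Lipschitz constants at most $\eta_2:=(1+C)\eta_1$. We take $\eta_1$ so small that $F_n$ and $G_n$ are diffeomorphisms and $\nu+2\eta_2<1<\nu^{-1}-2\eta_2$.

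Let $\Omega^+:=\{x:|x^s|<\max\{\delta,|x|/2\}\}$. At each point of $\Omega^+$, either $\xi(x)=0$ or $|x|<2\delta$. Thus $G_n=B_n$ on $\Omega^+$, and clearly $B_n\Omega^+\subset\Omega^+$. Outside $\Omega^+$ we have $|x|\le2|x^s|$, so both $B_n$ and $G_n$ multiply $|x^s|$ by at most $\nu+2\eta_2<1$. Since also $|x^s|\ge\delta$ there, every forward orbit enters $\Omega^+$. Lemma~\ref{wave} gives conjugacies $W_n^+$ from $(G_n)$ to $(B_n)$ that are the identity on $\Omega^+$.

Let $\Omega^-:=\{x:|x^u|<\max\{\delta,|x^s|\}\}$. At each point of $\Omega^-$, either $\xi(x)=1$ or $|x|<2\delta$. Thus $F_n=G_n$ on $\Omega^-$. Let $x\notin\Omega^-$, and let $y$ be $F_n(x)$ or $G_n(x)$. Since $|x|\le2|x^u|$,
\[
|y^u|\ge(\nu^{-1}-2\eta_2)|x^u|,\qquad|y^s|\le(\nu+2\eta_2)|x^u|,
\]
and so $y\notin\Omega^-$. Hence $F_n^{-1}$ and $G_n^{-1}$ map $\Omega^-$ into itself and agree there. Along a backward orbit that avoided $\Omega^-$, the numbers $|x^u|\ge\delta$ would decrease geometrically. So every backward orbit enters $\Omega^-$. Lemma~\ref{wave}, with time reversed, gives conjugacies $W_n^-$ from $(F_n)$ to $(G_n)$ that are the identity on $\Omega^-$.

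Both sets $\Omega^\pm$ contain the ball $|x|<\delta$. The maps $W_n:=W_n^+\circ W_n^-$ therefore have the required properties.
\end{proof}

\section{Appendix B}

The argument below is classical; compare \cite{SS} and \cite[Appendix B]{BDZ}.

\begin{proof}[Proof of Proposition~\ref{split}]
Write $\cA_\gamma(m,n):=e^{-\gamma(\tau_m-\tau_n)}\cA(m,n)$ and
\[
S(\gamma):=\Big\{v:\ \sup_n\|\cA_\gamma(n,1)v\|_n<\infty\Big\}.
\]
These subspaces increase with $\gamma$. By \eqref{bg}, $S(\gamma)=\{0\}$ for $\gamma<-a$ and $S(\gamma)=\R^d$ for $\gamma>a$.

Suppose that $\cA_\gamma$ has a dichotomy with projections $P_n$. Then $S(\gamma)$ is the range of $P_1$. The same projections serve for all nearby $\gamma$, so $S$ is locally constant off the spectrum. It follows that
\[
S(a_1)=\{0\},\qquad S(b_i)=S(a_{i+1}),\qquad S(b_r)=\R^d.
\]
Let $P_1'$ be any other projection onto $S(\gamma)$, and put $P_n':=\cA(n,1)P_1'\cA(1,n)$. Since $P_1'-P_1=P_1(P_1'-P_1)Q_1$, we have
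\[
\cA_\gamma(m,n)(P_n'-P_n)=\cA_\gamma(m,1)P_1\,(P_1'-P_1)\,\cA_\gamma(1,n)Q_n.
\]
The norm of this operator is at most $Ce^{-\lambda(\tau_m+\tau_n)}\le Ce^{-\lambda|\tau_m-\tau_n|}$. Hence the $P_n'$ are also dichotomy projections for $\cA_\gamma$.

Choose subspaces $X_i$ with $S(b_i)=S(a_i)\oplus X_i$. Let $P_1^i$ be the projections of the splitting $\R^d=X_1\oplus\dots\oplus X_r$, and put $P_n^i:=\cA(n,1)P_1^i\cA(1,n)$. Let $R_n^i:=P_n^1+\dots+P_n^i$ and $R^0_n:=0$. By the preceding paragraph, the $R_n^i$ are dichotomy projections for $\gamma=b_i$, and the $R_n^{i-1}$ are dichotomy projections for $\gamma=a_i$. In particular, all of them are bounded uniformly in $n$. The two required estimates now follow from
\[
P_n^i=R_n^i(\Id-R_n^{i-1})=(\Id-R_n^{i-1})R_n^i.\qedhere
\]
\end{proof}

\end{document}
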